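\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\sumo}{\sum_{\mathrm{odd}}}
\newcommand{\sume}{\sum_{\mathrm{even}}}
\newcommand{\QED}{\mbox{\rule[-.5pt]{4pt}{7.5pt}}}
\newenvironment{proof}{\noindent{\sl Proof:}}{\hfill\QED\par\vspace{.5em}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal exponent in the inequalities for means of chords}
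\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\small Among closed curves of length $L$, the circle is
known to maximize the $p$-mean of the chords spanning arcs of a fixed
length $u$, provided $p\le2$. We prove that it is the unique maximizer
for all $p\le3$, for every $u$ and in every dimension. The exponent
$3$ is the best possible. We then study the critical exponent
belonging to an individual $u$. It equals $3/\sin^2(\pi u/L)$ when $u$
is close to $L/2$, and it is asymptotic to $12L/(\pi^2u)$ as $u\to0$.}
\end{quote}

\section{Introduction}

Several isoperimetric problems of mathematical physics lead to the
same question about a closed curve of length $L$: how long, on
average, can the chords spanning arcs of a given length $u$ be? The
question arises for the ground state of a leaky quantum loop and for
the energy of a charged thread \cite{Ex,EHL}, and also for knot
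energies \cite{ACFGH}. If the average is an $L^p$ mean with $p\le2$,
the circle is optimal. This was found by L\"uk\H{o} \cite{Lu}, and
later proofs were given by Abrams, Cantarella, Fu, Ghomi and Howard
\cite{ACFGH} and by Exner, Harrell and Loss \cite{EHL}. For large $p$
the circle is not optimal, and \cite[Sec.~5]{EHL} raises the problem
of finding the pairs $(p,u)$ with $p>2$ for which it is.

To our knowledge, all results for $p>2$ have been either negative or
local. A doubly traversed segment beats the circle when $u=L/2$ and
$p>3.153$ \cite{EHL}. Exner, Fraas and Harrell \cite{EFH} studied the
second variation at the circle and reported a loss of stability at
$p=5/2$ for $u=L/2$; this value has to be corrected, see
Example~\ref{oval}. Dietze, Kachmar and Lotoreichik \cite{DKL}
considered $p$-th moments of centrally symmetric curves, which
corresponds to $u=L/2$. They proved that the circle is a local
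maximizer for $p<3$ but not for $p>3$, and they conjectured that it is
a global one for $p\le3$.

Here we prove that the circle is the unique global maximizer for all
$p\le3$ and all $u$, with no assumption of symmetry or convexity. This
is exactly the range of $p$ in which the inequality holds for every
$u$. For $u=L/2$ the proof is a calibration argument. Arcs of length
close to $L/2$ are compared with that case, and for the remaining arcs
we combine Fourier estimates with a maximum principle in the variable
$u$. For $p=2$, the Fourier method appears in \cite{ACFGH,EHL}, and a
maximum principle in $u$ appears in \cite{ACFGH}, following \cite{Lu}.

The last section concerns the critical exponent for a fixed $u$. We
find it exactly for $u$ near $L/2$ and asymptotically for small $u$.
In the latter regime the circle ceases to be the global maximizer long
before it loses its stability.

\section{Mean-chord inequalities}\label{geom}

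A \emph{loop} of length $L$ is an $L$-periodic Lipschitz map
$\Gamma:\R\to\R^d$, $d\ge2$, with $|\dot\Gamma|=1$ almost everywhere.
For $p>0$ and $u\in(0,\frac12L]$ we consider, in the notation of
\cite{EHL}, the inequality
$$
 C_L^p(u):\qquad \int_0^L|\Gamma(s+u)-\Gamma(s)|^p\,\D s\le
 \frac{L^{1+p}}{\pi^p}\,\sin^p\frac{\pi u}{L}\,.
$$

\begin{theorem}\label{main}
Let $0<p\le3$ and $u\in(0,\frac12L]$. Every loop satisfies $C_L^p(u)$,
and equality holds only for a planar circle. For every $p>3$ there are
smooth convex planar loops violating $C_L^p(\frac12L)$.
\end{theorem}

By H\"older's inequality it suffices to prove the first claim for
$p=3$. This is done in Sections~\ref{diam}--\ref{long}. The second
claim is contained in Example~\ref{oval}. The rest of this section
sets up the notation and two general estimates.

By scaling we take $L=2\pi$. We write $\av{\cdot}$ for the mean over a
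period; the norm $\|\cdot\|$, the variance and the Fourier
coefficients $\hat X_j$ refer to this mean. Put
$$
 \lambda=2\sin\frac u2\,,\quad k=\cos\frac u2\,,\quad
 \sigma=1-k^2,\quad c_u=\frac u\lambda\,,
$$
$$
 D(s)=\frac{\Gamma(s+\frac u2)-\Gamma(s-\frac u2)}{\lambda}\,,\quad
 c=|D|\,,\quad x=c^2,\quad y=x-1\,.
$$
Then $c\le c_u$, and $C^p_{2\pi}(u)$ reads $\av{c^p}\le1$. Expand the
tangent vector as $T=\dot\Gamma=\sum_{n\ne0}T_n\e^{ins}$ and set
$a_n=\sqrt2\,|T_n|$, so that $\sum_{n\ge1}a_n^2=1$. We have
$$
 D=\sum_{n\ne0}m_nT_n\e^{ins},\qquad
 m_n=\frac{\sin(nu/2)}{n\sin(u/2)}=c_u\sinc\frac{nu}2\,,
$$
where $\sinc t=(\sin t)/t$. Here $m_1=1$, and $|m_n|<1$ for $n\ge2$.
From now on, sums without a specified range run over $n\ge2$. We put
$\rho=\sum a_n^2$, which vanishes only for a circle. Since
$c\ge D\cdot T$,
\begin{equation}\label{means}
 1-\av x=\sum(1-m_n^2)a_n^2\,,\qquad 1-\av c\le\sum(1-m_n)a_n^2\,.
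\end{equation}

The first lemma says that a counterexample must have chords of widely
varying length.

\begin{lemma}\label{mom}
Let $C\ge0$ be bounded, $X=C^2$, $\alpha=1-\av C$ and
$\delta=1-\av X$. If $\delta>0$ and $\av{C^3}\ge1$, then
$\Var X\ge\frac{19}4\delta-\frac98\alpha$.
\end{lemma}
\begin{proof}
We have $\Var C=2\alpha-\delta-\alpha^2$, so $\alpha>0$, and
$\Cov(C,X)\ge\alpha+\delta-\alpha\delta$. With $t=2\delta/\alpha$,
$$
 \Var X\ge2t\Cov(C,X)-t^2\Var C\ge\delta\,(t^2-2t+4)\,.
$$
Finally, $t^2-2t+4-\frac{19}4+\frac9{4t}=(t-\frac32)^2(t+1)/t\ge0$.
\end{proof}

In particular, by (\ref{means}), a noncircular loop with
$\av{c^3}\ge1$ satisfies
\begin{equation}\label{budget}
 \Var x\ge\sum B(m_n)a_n^2\,,\qquad
 B(m):=\tfrac{19}4(1-m^2)-\tfrac98(1-m)\,.
\end{equation}
To bound a variance from above we split it as $\Var X=V_2+V'$, where
$V_2=2|\hat X_2|^2$ is the contribution of the second harmonic.

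\begin{lemma}\label{four}
Let $\mu_n=\mu_{-n}$ be real, $\mu_1=1$,
$\Sigma:=2\sum\mu_n^2<\infty$, and let
$X=|\sum_{n\ne0}\mu_nT_n\e^{ins}|^2$. Then
$$
 |\hat X_2|\le\sum_{n\ge3}b_na_{n-2}a_n\,,\qquad
 V'\le\sum(\gamma_n+\Sigma)\mu_n^2a_n^2\,,
$$
where $b_n=|1-\mu_{n-2}\mu_n|$, $\gamma_2=6$, $\gamma_3=4$, and
$\gamma_n=8$ for $n\ge4$.
\end{lemma}
\begin{proof}
As $|T|^2=1$, the functions $X$ and $X-|T|^2$ have the same second
Fourier coefficient. The term $T_1\cdot T_1$ cancels in the latter,
which leaves
$\hat X_2=2\sum_{n\ge3}(\mu_{n-2}\mu_n-1)\,T_n\cdot\bar T_{n-2}$. This
gives the first bound.

Next write $X=|E+R|^2$, where $E$ is the first harmonic of $T$, and
put $d_n=|\mu_n|a_n$. The function $|E|^2$ does not contribute to
$V'$. The $j$-th Fourier coefficient of $2E\cdot R$ has modulus at
most $a_1d_2$ for $j=1$, and at most $a_1(d_{j-1}+d_{j+1})$ for
$j\ge3$. Moreover, $\sup|R|^2\le2(\sum d_n)^2\le\Sigma\rho$. Hence
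$$
 \sqrt{V'}\le a_1\Big(\sum\gamma_nd_n^2\Big)^{1/2}
 +\sqrt\rho\,\Big(\Sigma\sum d_n^2\Big)^{1/2},
$$
and the Schwarz inequality with $a_1^2+\rho=1$ finishes the proof.
\end{proof}

For $\mu_n=m_n$, Parseval's relation gives
$\Sigma=u(2\pi-u)/\lambda^2-2$, which is less than $1$ on
$[\frac23\pi,\pi]$. Thus for $X=x$,
\begin{equation}\label{rest}
 V'\le7m_2^2a_2^2+5m_3^2a_3^2+9\sum_{n\ge4}m_n^2a_n^2
 \qquad\text{if }u\ge\tfrac23\pi\,.
\end{equation}

\section{Arcs of half the length}\label{diam}

\begin{proposition}\label{sym}
Let $f:\R\to\R^d$ be Lipschitz with $|\dot f|\le1$ and
$f(s+\pi)=-f(s)$. Then $\av{|f|^3}\le1$, with equality only if $f$
runs through a unit circle at unit speed. Moreover,
$\av{|f|^3}\le1-\mathrm{const}\cdot\ell_0^4$ with a positive constant
whenever $\ell_0=\log(\max|f|/\min|f|)$ is small enough.
\end{proposition}
\begin{proof}
Let $r=|f|$, with minimum $r_-$ and maximum $r_+$. If $r_->0$, let
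$\theta$ be the arc length of the spherical curve $f/r$. This curve
joins antipodal points in each half-period, so
$\int_0^{2\pi}\dot\theta\,\D s\ge2\pi$. This settles the case of a
constant $r$, including equality. Assume now that $r_-<r_+$.

The function $\psi(t)=\frac13\e^t(4-\e^{3t})$ increases from $0$ to
$1$ on $(-\infty,0]$ and decreases afterwards. For $0<v<1$ let
$\ell=\ell(v)$ be the length of the interval $\{\psi\ge v\}$. With
$q=\e^\ell$, its left endpoint satisfies
$\e^{3t}=4/\big((1+q)(1+q^2)\big)$. Putting $z=q+q^{-1}$, we obtain
\begin{equation}\label{alg}
 (v\cosh\ell)^3=\frac{32(z+1)^3}{27z(z+2)^2}
 =1+\frac{(z-2)^2(5z+8)}{27z(z+2)^2}\,.
\end{equation}
Therefore $\ell(v)>\arcosh(1/v)$. For $0\le J<1$ it follows that
$$
 \int_{\{\psi\ge J\}}\sqrt{\psi^2-J^2}\,\D t
 =\int_J^1\ell(v)\,\D\sqrt{v^2-J^2}=\frac\pi2(1-J)+\Delta
$$
with $\Delta>0$, because replacing $\ell(v)$ by $\arcosh(1/v)$ gives
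exactly $\frac\pi2(1-J)$.

Define $R>0$ by $4R^3=(r_++r_-)(r_+^2+r_-^2)$, and let $t=\log(r/R)$.
With this choice $\psi(t)$ has the same value $J$ at $r=r_-$ and at
$r=r_+$, so $t$ ranges over $\{\psi\ge J\}$. We now use the Clairaut
decomposition of a rotationally symmetric line element:
$$
 4R^3-r^3\ge(4R^3-r^3)|\dot f|
 =3R^4\psi\sqrt{\dot t^2+\dot\theta^2}
 \ge3R^4\Big(J\dot\theta+\sqrt{\psi^2-J^2}\,|\dot t|\Big).
$$
If $r_-=0$, then $J=0$, and we simply use $|\dot f|\ge|\dot r|$ in
this estimate. Since $r$ is $\pi$-periodic, it crosses its range at
least four times in $[0,2\pi]$. Integration gives
$$
 \av{r^3}\le4R^3-3R^4\Big(1+\frac{2\Delta}\pi\Big)
 \le\Big(1+\frac{2\Delta}\pi\Big)^{-3}<1\,.
$$
For small $\ell$, (\ref{alg}) yields $1-v\sim\ell^2/2$ and
$\ell-\arcosh(1/v)\sim\ell^3/144$. Hence $\Delta$ is of the exact
order $\ell_0^4$ as $\ell_0=\ell(J)\to0$.
\end{proof}

Let $T=T^o+T^e$ be the splitting into odd and even harmonics, and
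likewise $D=D^o+D^e$. The function $w=|T^e|$ is $\pi$-periodic, and
$|T^o|^2+w^2=1$. The function
$$
 f(s)=\tfrac12\big(\Gamma(s+\tfrac\pi2)-\Gamma(s-\tfrac\pi2)\big),
 \qquad\text{for which}\quad \dot f(s)=T^o(s+\tfrac\pi2)\,,
$$
coincides with $D$ when $u=\pi$. So Proposition~\ref{sym} proves
Theorem~\ref{main} for $u=\pi$; equality forces $w=0$, and then
$\Gamma$ is a circle. We shall need a slightly stronger statement,
\begin{equation}\label{lift}
 \big\langle(|f|^2+\av w^2)^{3/2}\big\rangle\le1\,.
\end{equation}
If $\av w>0$, it follows by applying the proposition to the curve
$(f,g)$ in $\R^d\times\C$, where
$g(s)=\av w\exp\big(i\av w^{-1}\int_0^sw(t+\frac\pi2)\,\D t\big)$.

\section{Short arcs}\label{short}

In this section $\delta=1-\av x$ is regarded as a function of $u$.

\begin{proposition}\label{pshort}
If $0<u\le\frac23\pi$, then $\|y\|^2\le\frac{16}5\delta$, and
$\av{c^3}<1$ unless $\Gamma$ is a circle.
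\end{proposition}
\begin{proof}
Put $H(u)=\|y\|^2-\frac{16}5\delta=\av{y^2+\frac{16}5y}$,
$u_1=\frac23\pi$ and $\delta_1=\delta(u_1)$.

\emph{Step 1: $H(u_1)\le-\frac12\delta_1$.} At $u=u_1$ we have
$m_2=\frac12$, $m_3=0$ and $|m_n|\le1/n$. Thus
$\rho\le\frac43\delta_1$, $b_3=1$ and $b_n\le\frac98$. Suppose that
$\|y\|^2>2.7\,\delta_1$. Since $-1\le y\le y_+:=c_u^2-1<0.4622$, we
have $\|y\|^2\le y_++(1-y_+)\delta_1$, and so $\delta_1<0.214$.
Lemma~\ref{four} and the Schwarz inequality give
$$
 V_2\le2\Big(a_1^2+\frac74\rho\Big)
 \Big(a_3^2+\frac47\sum_{n\ge4}b_n^2a_n^2\Big)
 \le2.43\,a_3^2+1.76\sum_{n\ge4}a_n^2\,,
$$
because $a_1^2+\frac74\rho\le1+\delta_1$. Adding (\ref{rest}) we get
$$
 \Var x\le1.75\,a_2^2+2.43\,a_3^2+2.323\sum_{n\ge4}a_n^2
 \le2.48\,\delta_1\,.
$$
Hence $\|y\|^2=\Var x+\delta_1^2\le2.7\,\delta_1$, a contradiction.

\emph{Step 2: a differential inequality.} Put
$S=\frac12(T_++T_-)$ and $N=\frac12(T_+-T_-)$, where
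$T_\pm=T(s\pm\frac u2)$, and let $Z=S-kD$. Then $S\cdot N=0$,
$|S|^2+|N|^2=1$, and
$$
 \lambda\,\partial_uy=2D\cdot Z\,,\qquad
 \lambda\,\partial_sy=4D\cdot N\,.
$$
The operator $\Box=\partial_u^2-\frac14\partial_s^2$ satisfies
$\Box(\lambda^2x)=2|S|^2-2|N|^2=4|S|^2-2$, which is equivalent to
$2\sigma\Box y=2|Z|^2+y$. Averaging over $s$, we find
\begin{equation}\label{ode}
 2\sigma H''-H=\big\langle(4x+\tfrac{12}5)|Z|^2
 +4(D\cdot Z)^2-4(D\cdot N)^2+y^2\big\rangle\,.
\end{equation}
To justify this, mollify $\Gamma$ and keep the term $|S|^2-|N|^2$ as
it stands. The resulting expression for $H''$ is at most quadratic in
$(S,N)$, so it converges locally uniformly in $u$. In particular,
$H\in C^2$.

Let $D_\perp$ be the component of $D$ orthogonal to $S$, with
$D_\perp=D$ if $S=0$. Then
$$
 (D\cdot N)^2\le|D_\perp|^2(1-|S|^2)\,,\quad
 |D_\perp|^2|S|^2=x|Z|^2-(D\cdot Z)^2,\quad |Z|\ge k|D_\perp|\,.
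$$
So for $\nu\ge0$, the integrand in (\ref{ode}) plus $2\nu|Z|^2$ is at
least
$$
 |D_\perp|^2\big[(8x+\tfrac{12}5+2\nu)k^2-4\big]+(x-1)^2.
$$
This is affine in $|D_\perp|^2\in[0,x]$. At $|D_\perp|^2=x$ it is a
quadratic polynomial in $x$, which is nonnegative for $x\ge0$ if
$(\frac65+\nu)k^2\ge3-\sqrt{1+8k^2}$. For $k^2\ge\frac59$, that is,
for $u\le u_0:=\arccos\frac19$, we may take $\nu=0$. For
$\frac14\le k^2\le\frac59$ we have $\sqrt{1+8k^2}\ge\frac{11}9+2k^2$,
and we may take $\nu=\frac{16}{9k^2}-\frac{16}5$. Thus
$2\sigma H''-H\ge-2\nu\|Z\|^2$, and on $[u_0,u_1]$
$$
 \frac\nu\sigma=\frac{32}5\,\frac{\frac19-\cos u}{\sin^2u}
 \le\frac{128}{15}(u-u_0)\,.
$$
Furthermore, $\|Z\|^2=\sum(\cos\frac{nu}2-km_n)^2a_n^2$. On
$[u_0,u_1]$ the coefficient of $a_2^2$ is $\sigma^2\le\frac9{16}$, and
the others are at most $1+n^{-2}\cot^2\frac u2\le1+\frac5{4n^2}$.
Hence $\|Z\|^2\le1.15\,\delta_1$ there, and altogether
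\begin{equation}\label{sub}
 H''-\frac H{2\sigma}\ge-10\,(u-u_0)_+\,\delta_1
 \qquad\text{on }(0,u_1]\,.
\end{equation}

\emph{Step 3: the maximum principle.} Suppose that $H$ is positive
somewhere in $(0,u_1]$; then $\delta_1>0$. As $H(0+)=0$ and
$H(u_1)<0$, it has a positive maximum at an interior point $u_*$, and
$u_*>u_0$ by (\ref{sub}). Let $g$ solve $g''=g/(2\sigma)$ with
$g(u_1)=0$ and $g'(u_1)=-1$. On $[u_0,u_1]$ we have
$1/(2\sigma)\le\frac98$, and $u_1-u_0<0.635$. Hence $g'<0$ and
$0\le g\le1.08\,(u_1-u)$ there. Multiplying (\ref{sub}) by $g$ and
integrating over $[u_*,u_1]$ gives
$$
 H(u_1)\ge H(u_1)+g'(u_*)H(u_*)
 \ge-10.8\,\frac{0.635^3}6\,\delta_1>-0.47\,\delta_1\,.
$$
This contradicts Step~1, so $H\le0$.

\emph{Step 4: conclusion.} For $u\le u_1$ we have
$m_n\ge-1.21\cdot0.22>-0.267$, and therefore
$B(m_n)\ge3.21\,(1-m_n^2)$. By (\ref{budget}), a noncircular loop with
$\av{c^3}\ge1$ would have $\|y\|^2\ge3.21\,\delta$, which we have just
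excluded.
\end{proof}

\section{Long arcs}\label{long}

It remains to treat $0<k^2\le\frac14$. Most of this range follows
directly from the lemmas of Section~\ref{geom}.

\begin{proposition}\label{pmid}
If $\frac1{10}\le k^2\le\frac14$, then $\av{c^3}<1$ unless $\Gamma$ is
a circle.
\end{proposition}
\begin{proof}
Here $m_2=k$, $m_3\in[-\frac15,0]$, $m_4=k(2k^2-1)\in[-0.273,0]$, and
$|m_n|\le0.231$ for $n\ge5$. Thus $b_3\le\frac65$, $b_4\le\frac98$,
and $b_n\le1.064$ for $n\ge5$. The Schwarz inequality with the weight
$\frac43$ on $a_2^2$ gives
\begin{align*}
 V_2&\le\Big(1+\frac{a_2^2}3\Big)
 \Big(2b_3^2a_3^2+\frac32b_4^2a_4^2+2\sum_{n\ge5}b_n^2a_n^2\Big)\\
 &\le0.96\,a_2^2+2.88\,a_3^2+2.27\sum_{n\ge4}a_n^2\,.
\end{align*}
On the other hand, $B(m_2)-7m_2^2\ge1.25$, $B(m_3)-5m_3^2\ge3$, and
$B(m_n)-9m_n^2\ge2.29$ for $n\ge4$. In view of (\ref{rest}),
inequality (\ref{budget}) therefore fails whenever $\rho>0$.
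\end{proof}

The estimates above cannot reach $u=\pi$, where the exponent $3$ is
critical. For the last interval we use Section~\ref{diam} as well.

\begin{proposition}\label{plong}
If $0<k^2\le\frac1{10}$, then $\av{c^3}<1$ unless $\Gamma$ is a
circle.
\end{proposition}
\begin{proof}
Suppose that $\rho>0$ and $\av{c^3}\ge1$. Write $u=\pi-2h$, so that
$k=\sin h$ and $\sigma=\cos^2h$, and put $b=2h/\sin2h-1$. The
quantities $h$ and $c_u$ are convex in $k$, and $b$ is convex in
$k^2$. At $k^2=\frac1{10}$ they equal $0.32175$, $1.31661$ and
$0.07250$, to five decimals. Hence
$$
 h\le1.018\,k\,,\qquad c_u\le1.571-0.8\,k\,,\qquad b\le0.73\,k^2.
$$
For odd $n$ we have $m_n=(-1)^{(n-1)/2}\cos nh/(n\cos h)$, whence
$$
 m_3=-\tfrac13+\tfrac43k^2,\qquad
 -\tfrac17\le m_n\le\tfrac15\quad(n\ge5\text{ odd})\,.
$$
For even $n$, $m_n^2=\sin^2nh/(n^2\sigma)$. This is at most $k^2$, and
also at most $3h/(4n\sigma)$, because $\sin^2t\le\frac34t$.

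\emph{Step 1: removing the even harmonics.} Put
$$
 \omega=\sume a_n^2=\av{w^2}\,,\quad \beta=\frac4{\pi h}\|D^e\|^2,
 \quad X=|D^o|^2+\beta\,,\quad C=\sqrt X\,.
$$
The function $T^e$ has period $\pi$ and mean zero. So $\lambda|D^e|$
is bounded by the integral of $w$ over an interval of length $\pi-2h$,
and also by its integral $I(s)$ over the complementary interval of
length $2h$. These two integrals add up to $\pi\av w$, so
$\lambda^2|D^e|^2\le\frac\pi2\av w\,I$, where $\av I=2h\av w$.
Together with the bounds on $m_n$ this gives
\begin{equation}\label{beta}
 \sigma\beta\le\av w^2,\qquad \beta\le\frac{4k}\pi\,\omega\,,\qquad
 \beta\le1.062\sume\frac{a_n^2}n\,.
\end{equation}

We claim that $\av{C^3}\ge1$. For vectors $P$ and $Q$, the mean of
$|P\pm Q|^3$ over the two signs is largest when they are parallel, so
it is at most $|P|^3+3\max(|P|,|Q|)\,|Q|^2$. Therefore
$$
 \av{c^3}\le\av{|D^o|^3}+3c_u\|D^e\|^2,\qquad
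 \av{C^3}\ge\av{|D^o|^3}+\tfrac32\beta\av{|D^o|}\,,
$$
and it suffices to show that $\av{|D^o|}\ge\frac\pi2hc_u$. From
$\av{c^3}\ge1$ and $c\le c_u$ we get
$$
 1-\av x\le1-c_u^{-1}\le\tfrac14+\tfrac9{16}\big(c_u-\tfrac43\big)
 \le0.384-0.45\,k\,.
$$
Since $|D^o|\ge D^o\cdot T^o$,
$$
 1-\av{|D^o|}\le\sumo(1-m_n)a_n^2+\omega\le\frac{1-\av x}{1+m_3}\,.
$$
Also $\frac\pi2hc_u\le2.514\,k-1.28\,k^2$. So the claim follows from
\begin{align*}
 \big(\tfrac23+\tfrac43k^2\big)&(1-2.514\,k+1.28\,k^2)-0.384+0.45\,k\\
 &\ge0.282-1.226\,k+2.186\,k^2-3.352\,k^3>0\,;
\end{align*}
the cubic is decreasing, and it is positive at $k^2=\frac1{10}$.

We also have $\omega\le(1-c_u^{-1})/\sigma$. By (\ref{beta}) and
$(c_u-1)/c_u^2\le\frac14$,
\begin{equation}\label{maxC}
 \max C\le c_u+\frac\beta{2c_u}\le c_u+\frac k{2\pi\sigma}
 \le1.571-0.62\,k\,.
\end{equation}

\emph{Step 2: Fourier bounds.} From now on $\alpha$, $\delta$, $V_2$
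and $V'$ refer to $C$ and $X$. We have
$C\ge D^o\cdot T^o+\sqrt\beta\,w$ and
$\sqrt\beta\,\av w\ge\sqrt\sigma\,\beta$. Hence
\begin{equation}\label{ad}
 \delta=\sumo(1-m_n^2)a_n^2+\omega-\beta>0\,,\quad
 \alpha\le\sumo(1-m_n)a_n^2+\omega-0.94\,\beta\,,
\end{equation}
and Lemma~\ref{mom} gives
\begin{equation}\label{S}
 V_2+V'-\tfrac{19}4\delta+\tfrac98\alpha\ge0\,.
\end{equation}
Apply Lemma~\ref{four} with $\mu_n=m_n$ for odd $n$ and $\mu_n=0$ for
even $n$. Then $\Sigma\le\frac2\sigma(\frac{\pi^2}8-1)<0.52$, and we
obtain
\begin{align}
 V_2&\le2(1-m_3)^2a_3^2
 +2\sum_{n\ge5\text{ odd}}\big(1+\tfrac13|m_n|\big)^2a_n^2
 +2(\omega-a_2^2)\,,\label{J}\\
 V'&\le4.52\,m_3^2a_3^2+8.52\sum_{n\ge5\text{ odd}}m_n^2a_n^2
 \le0.565\,\delta\,.\label{Rr}
\end{align}

\emph{Step 3: comparison with $u=\pi$.} For a function $F$ write
$$
 MF(s)=\tfrac12\big(F(s+h)+F(s-h)\big),\qquad
 \nabla F(s)=F(s+h)-F(s-h)\,.
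$$
Then $D^o=Mf/\cos h$. With $U=\nabla f/(2k)$ and $z=|f|^2+\sigma\beta$,
the parallelogram law reads $\sigma X=Mz-k^2|U|^2$. We have
$\av{z^{3/2}}\le1$ by (\ref{lift}) and (\ref{beta}). Multiplying by
$C$ and using Young's inequality, we get
$$
 \sigma\av{C^3}+k^2\av{C|U|^2}=\av{z\,MC}
 \le\tfrac23+\tfrac13\av{(MC)^3}\,.
$$
Now $\av{(MC)^3}=\av{C^3}-\frac34\av{MC\,(\nabla C)^2}$. Since
$\av{C^3}\ge1$ and $\sigma>\frac13$, it follows that
\begin{equation}\label{gap}
 \tfrac14\av{MC\,(\nabla C)^2}\le k^2\big(\alpha+\av{C(1-|U|^2)}\big).
\end{equation}
Shift $s$ so that the second harmonic of $X$ is a multiple of
$\cos2s$. As $\nabla X=2\,MC\,\nabla C$,
$$
 8\sigma k^2V_2=\av{\nabla X\sin2s}^2
 \le4\av{MC\,(\nabla C)^2}\,\av{MC\sin^22s}\,.
$$
By the Schwarz inequality, $(MC)^2\le MX$, and (\ref{Rr}),
$$
 4\av{MC\sin^22s}^2\le2\av{MX\sin^22s}
 \le1-\delta+|\hat X_4|\cos4h\le1+0.071\cos^24h\,,
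$$
where we used $|\hat X_4|^2\le\frac12V'$. Next,
$0<\cos4h\le1-7.2\,k^2$. Moreover,
$$
 1+0.036\,(1-7.2\,k^2)^2\le\sigma\kappa\,,\qquad
 \kappa:=1.036+0.8\,k^2\le1.116\,;
$$
by convexity in $k^2$ it is enough to check this at the endpoints.
Combining these bounds with (\ref{gap}), we arrive at
\begin{equation}\label{K0}
 V_2\le\kappa\big(\alpha+\av{C(1-|U|^2)}\big).
\end{equation}

\emph{Step 4: the last term in (\ref{K0}).} For each $s$, the
quadratic form
$$
 q(v)=\frac1{\sin2h}\int_{-h}^h|v(s+t)|^2\,\D t
 -\Big|\frac1{2k}\int_{-h}^hv(s+t)\,\D t\Big|^2
$$
is nonnegative, because $h\le\tan h$. Write $\dot f=E+R$, where $E$ is
the first harmonic. Then $q(E)=ba_1^2\le b$ for all $s$, the mixed
term $q(E,R)$ has mean zero, and
$$
 \av{q(R)}=\sumo q_na_n^2\,,\qquad
 q_n=1+b-\frac{\sin^2nh}{n^2k^2}\,.
$$
In particular, $q_3\le3.4\,k^2$ and $q_n\le1.073$. Since
$|\dot f(s)|^2=1-w(s+\frac\pi2)^2$, there is a function $G\ge0$ with
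$\av G=(1+b)\omega$ such that
$$
 1-|U|^2=q(\dot f)-b+G\le2q(E,R)+q(R)+G\,.
$$
Using $q(E,R)^2\le b\,q(R)$ we get
$$
 2\av{C\,q(E,R)}=2\av{(C-\av C)\,q(E,R)}
 \le\sqrt b\,\big(\Var C+\av{q(R)}\big).
$$
Here $\sqrt b\le0.86\,k$ and $\Var C\le2\alpha-\delta$. By
(\ref{maxC}), $\max C+\sqrt b\le1.65$ and $(1+b)\max C\le1.571$. So
(\ref{K0}) becomes
\begin{equation}\label{K}
 V_2\le\kappa\Big(\alpha+0.86\,k\,(2\alpha-\delta)
 +1.65\sumo q_na_n^2+1.571\,\omega\Big).
\end{equation}

\emph{Step 5: conclusion.} In (\ref{S}) we bound $V_2$ by one third of
(\ref{J}) plus two thirds of (\ref{K}), and we insert (\ref{ad}) and
(\ref{Rr}). Note that (\ref{ad}) gives
$2\alpha-\delta\le\sumo(1-m_n)^2a_n^2+\omega-0.88\,\beta$. We show
that every harmonic contributes with a negative sign.

For $n=3$ we have $1-m_3=\frac43(1-k^2)$. The coefficients of $a_3^2$
in (\ref{J}) and in (\ref{K}) are at most $3.556-6.75\,k^2$ and
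$1.382+1.71\,k+5.85\,k^2$, respectively, while
$B(m_3)-4.52\,m_3^2\ge2.22+8.09\,k^2$. The total coefficient is
therefore at most
$$
 -0.11+1.14\,k-6.44\,k^2,
$$
which is negative for all $k$.

For odd $n\ge5$ and $m=m_n$, the coefficient of $a_n^2$ is at most
$$
 \tfrac23\big(1+\tfrac13|m|\big)^2
 +0.744\big(1-m+0.272(1-m)^2+1.771\big)+8.52\,m^2-B(m)\,.
$$
This is convex in $m$. It is less than $-0.02$ at $m=-\frac17$ and
less than $-0.5$ at $m=\frac15$.

The even harmonics contribute at most
\begin{align*}
 \tfrac23(\omega-a_2^2)&+0.744\,(2.843\,\omega-1.179\,\beta)
 -\tfrac{29}8\omega+3.693\,\beta\\
 &\le-0.843\,\omega-\tfrac23a_2^2+2.82\,\beta
 \le-\tfrac23a_2^2+\sume\Big(\frac3n-0.843\Big)a_n^2\,,
\end{align*}
by (\ref{beta}), and again every coefficient is negative. As $\rho>0$,
this contradicts (\ref{S}).
\end{proof}

Propositions~\ref{sym}, \ref{pshort}, \ref{pmid} and \ref{plong} cover
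all $u\in(0,\pi]$, so the first claim of Theorem~\ref{main} is proved.

\section{Two applications}\label{appl}

Hurwitz \cite{Hu} showed that the circle has the largest moment of
inertia about its centroid among loops of a given length. It is
conjectured in \cite{DKL} that the same holds for the $p$-th moment
whenever $p\le3$. The case $u=\frac12L$ of Theorem~\ref{main} confirms
this for centrally symmetric loops.

\begin{corollary}
If $\Gamma(s+\frac12L)=-\Gamma(s)$ and $0<p\le3$, then
$\int_0^L|\Gamma|^p\,\D s\le L^{1+p}/(2\pi)^p$, with equality only for
a circle.
\end{corollary}

The second application concerns the mean over all chords. It was asked
in \cite[Sec.~5]{ACFGH} which loops maximize it for $p>2$. Integrating
Theorem~\ref{main} over $u$ gives the answer up to $p=3$.

\begin{corollary}\label{double}
For $0<p\le3$, the circle is the unique maximizer of
$\int_0^L\!\int_0^L|\Gamma(s)-\Gamma(s')|^p\,\D s\,\D s'$ among loops
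of length $L$.
\end{corollary}

\section{Mean chords when $p>3$}\label{large}

Let $p^*(u)$ be the largest $p$ for which all loops satisfy
$C_L^p(u)$. By Theorem~\ref{main}, $p^*(u)\ge3$. Sallee's theorem
\cite{Sa} (see also \cite[Sec.~5]{ACFGH}) states that for every loop
there is a convex planar loop of the same length whose corresponding
chords are all at least as long. So $p^*(u)$ does not depend on $d$,
and we may work in $\R^2=\C$. We keep $L=2\pi$ except in the
statements of the theorems.

Let $A$ be the operator $AT(s)=\lambda^{-1}\int_{-u/2}^{u/2}T(s+t)\,\D t$,
so that $D=AT$. For a small real $\phi$ of mean zero put
$F(\phi)=\av{|A\e^{i(s+\phi)}|^p}$. To first order,
$\hat y_n=i(m_{n+1}-m_{n-1})\hat\phi_n$, where $m_0=c_u$. To second
order,
$-\av y=\sum_{n\ge1}(2-m_{n+1}^2-m_{n-1}^2)|\hat\phi_n|^2$. Hence $F$
has no linear term, and its quadratic term is
\begin{equation}\label{second}
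 F_2(\phi)=\frac p4\sum_{n\ge1}\Big[(p-2)(m_{n+1}-m_{n-1})^2
 -2(2-m_{n+1}^2-m_{n-1}^2)\Big]|\hat\phi_n|^2.
\end{equation}

\begin{example}\label{oval}\rm
The tangent $T=\e^{i(s+\varepsilon\sin2s)}$ satisfies
$T(s+\pi)=-T(s)$, so for small $\varepsilon$ it defines a smooth
convex loop. As $1-m_3=\frac43\sigma$, formula (\ref{second}) gives
\begin{equation}\label{ovalexp}
 \av{c^p}=1+\tfrac19\,p\sigma(p\sigma-3)\,\varepsilon^2
 +\OO(\varepsilon^3)\,.
\end{equation}
Thus $p^*(u)\le3/\sigma$. For $u=\pi$ this proves the second claim of
Theorem~\ref{main}, in agreement with \cite{DKL}. The threshold stated
in \cite{EFH} is $1+3/(2\sigma)$. The discrepancy amounts to an extra
factor $2$ in the term proportional to $p-2$ in their second variation.
\end{example}

\begin{example}\label{segment}\rm
For a segment of length $\pi$ traversed back and forth,
$$
 \av{c^p}=c_u^{\,p}\Big(1-\frac u\pi\,\frac p{p+1}\Big).
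$$
If $u\le\frac13\pi$ and $p=3/\sigma\ge12/u^2$, this exceeds
$\frac23\sqrt\e>1$, because $\log c_u\ge u^2/24$. Hence
$p^*(u)<3/\sigma$ for these $u$.
\end{example}

Each example gives the true critical exponent at one end of the range
of $u$.

\begin{theorem}\label{near}
There is a $u_2<\frac12L$ such that $p^*(u)=3/\sin^2(\pi u/L)$ for all
$u\in[u_2,\frac12L]$.
\end{theorem}
\begin{proof}
Suppose that the inequality with $p=3/\sigma$ fails along a sequence
$u\to\pi$; all limits below refer to this sequence or a subsequence.
For each $u$ let $T$ maximize $\av{|AT|^p}$ in the weak-$*$ compact
set $\{|T|\le1,\ \av T=0\}$. The maximum exceeds $1$. By
Proposition~\ref{sym}, every weak-$*$ limit point is the tangent of
the unit circle, which we may take to be $\e^{is}$. So $D$ and
$Y=A(|D|^{p-2}D)$ tend uniformly to $\e^{is}$.

By convexity of the functional, $T$ also maximizes $\av{Y\cdot T}$ in
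the same set. Let $v$ minimize $\av{|Y-v|}$. Then $v\to0$, and the
unit field $(Y-v)/|Y-v|$ has mean zero. It is therefore the only
maximizer, and it equals $T$. After a rotation and a shift of $s$ we
thus have
$$
 T=\e^{i(s+\phi)},\quad \phi=\varepsilon\sin2s+\chi\,,\quad
 \hat\chi_0=\hat\chi_2=0\,,\quad \varepsilon\to0\,,\quad
 \|\chi\|_\infty\to0\,.
$$
Since $\av T=0=\av{\e^{i(s+\varepsilon\sin2s)}}$, we also have
$\hat\chi_1=o(\|\chi\|)$.

Expand $F(\phi)$ up to degree four, with the remainder
$\OO(\av{|\phi|^5})$. Each term is the mean of a product of
convolutions of powers of $\phi$, with kernels depending continuously
on $u$ in $L^1$. So it obeys H\"older-type bounds and is continuous in
$u$ in the corresponding norms. The form $F_2$ is diagonal, and it
vanishes on $\sin2s$ by the choice of $p$. The cubic term vanishes on
$\sin2s$ by translation invariance. Consequently,
$$
 F(\phi)-1=\mathcal Q(\varepsilon^2,\chi')
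 +o(\varepsilon^4+\|\chi\|^2)\,,\qquad
 \mathcal Q(t,\chi')=F_2(\chi')+t\,l(\chi')+\gamma t^2.
$$
Here $\chi'$ consists of the harmonics of $\chi$ of order at least
$3$, and the coefficients of $\mathcal Q$ are taken at $u=\pi$, $p=3$.
By translation invariance, the linear functional $l$ involves only the
fourth harmonic.

It remains to show that $\mathcal Q$ is negative definite, since this
contradicts $F(\phi)>1$. At $u=\pi$ we have $|m_n|\le\frac13$ for
$n\ge2$, so (\ref{second}) gives $F_2(\chi')\le-\|\chi'\|^2$. Hence
$\mathcal Q(1,\cdot)$ attains its maximum at a pure fourth harmonic
$\chi_0$. The angle $\phi=\varepsilon\sin2s+\varepsilon^2\chi_0$
defines a centrally symmetric loop, for which
$\av{|f|^3}=1+\varepsilon^4\mathcal Q(1,\chi_0)+o(\varepsilon^4)$ and
$\ell_0\sim\frac43|\varepsilon|$. The last claim of
Proposition~\ref{sym} gives $\mathcal Q(1,\chi_0)<0$, as required.
\end{proof}

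For short arcs the problem resembles the nonlocal approximations of
the Mumford--Shah functional \cite{BDM}, and the compactness argument
below is of the kind used there.

\begin{theorem}\label{zero}
$\displaystyle\lim_{u\to0}u\,p^*(u)=12L/\pi^2$.
\end{theorem}
\begin{proof}
Let $p=\Lambda/u$. For the segment,
$\log\av{c^p}=(\frac\Lambda{24}-\frac1\pi)u+\OO(u^2)$, which gives the
upper bound. Now fix $\Lambda<24/\pi$, and suppose that along a
sequence $u\to0$ there are loops with $\av{c^p}>1$. We pass to
subsequences without comment. The function $Q(s)=1-x(s)/c_u^2$ is the
variance of $T$ on the window $[s-\frac u2,s+\frac u2]$. Put
$\eta=u^{-1}\big(1-(1-Q)^{p/2}\big)$. Our assumption implies
$$
 \limsup\int_0^{2\pi}\eta\,\D s\le\mathcal E:=\frac{\pi\Lambda}{12}<2\,.
$$

\emph{Step 1: $\max Q=o(u)$.} If $s_1\le s\le s_2\le s_1+(1-\epsilon)u$,
the windows at $s_1$ and $s_2$ overlap in a length at least
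$\epsilon u$, and they cover the window at $s$. So
$Q(s)\le K_\epsilon\max(Q(s_1),Q(s_2))$ with a constant $K_\epsilon$.
For $\tau>0$, each component of $\{Q>\tau u\}$ is therefore of one of
two types. Either $Q\le K_\epsilon\tau u$ on it, or it is \emph{long},
meaning that its length exceeds $(1-\epsilon)u$. A long component
contributes at least $\vartheta=(1-\epsilon)(1-\e^{-\Lambda\tau/2})$
to $\int\eta$. Fix $\epsilon$ and $\tau$ so that
$\vartheta>\frac12\mathcal E$. Then there is at most one long
component. It has length $\OO(u)$, we place it at $s=0$, and outside
it $Q=\OO(u)$.

Let $\tilde T$ be the convolution of $T$ with
$6u^{-3}(\frac14u^2-t^2)_+$. It has mean zero, and it satisfies
$0\le1-|\tilde T|^2\le\frac32Q$ and $|\tilde T'|^2\le12Q/u^2$. On the
set $\Omega=\{Q\le u^{9/8}\}$ we therefore have
$\eta\ge(1-o(1))\frac\Lambda{24}|\tilde T'|^2$. The complement of
$\Omega$ has measure $\OO(u^{7/8})$. With the long component removed,
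it contributes $\OO(u^{3/8})$ to $\int|\tilde T'|$. Hence $\tilde T$
converges locally uniformly on $(0,2\pi)$ to a unit vector field
$T_\infty\in H^1(0,2\pi)$ of mean zero, and
$$
 \frac\Lambda{24}\int_0^{2\pi}|\dot T_\infty|^2\,\D s
 \le\liminf\int_\Omega\eta\,\D s\,.
$$
Put $\varphi(s)=\int_0^s|\dot T_\infty|$, and choose $s_0$ with
$\varphi(s_0)=\av\varphi$. The Poincar\'e inequality on $(0,2\pi)$
gives
$$
 2=\av{|T_\infty-T_\infty(s_0)|^2}\le\Var\varphi
 \le4\av{|\dot T_\infty|^2}\,.
$$
So $\liminf\int_\Omega\eta\ge\frac12\mathcal E$, and a long component
cannot exist. Then $T_\infty$ is periodic, and Wirtinger's inequality
improves the bound to $\liminf\int_\Omega\eta\ge\mathcal E$. Thus the
integral of $\eta$ over the complement of $\Omega$ tends to zero.
Applying the dichotomy again, with $\epsilon=\frac12$ and $\tau$
arbitrarily small, we get $\max Q=o(u)$.

\emph{Step 2: the local estimate.} Regard $Q$ as a nonnegative
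quadratic form, and write $T=E+R$ with $E$ the first harmonic. Let
$\delta=1-\av x$. For small $u$ we have $|m_n|\le m_2$ for $n\ge2$, so
$\rho=\OO(\delta/u^2)$ and
$\av{Q(R)}=\sum(1-m_n^2/c_u^2)a_n^2=\OO(\delta)$. Since
$Q(E)=\OO(u^2)$, Step~1 gives
$$
 \|Q(T)-Q(E)\|^2=\|Q(R,T+E)\|^2\le o(u)\,\av{Q(R)}=o(u)\,\delta\,.
$$
The function $Q(E)$ is a constant plus a second harmonic of amplitude
$\OO(u^2)|T_1\cdot T_1|$, with $T_n\in\C^2$ as in Section~\ref{geom}.
As $|T|^2=1$, we have
$|T_1\cdot T_1|\le\sum_{n\ge3}a_{n-2}a_n\le\sqrt\rho$, and so
$\Var Q(E)=\OO(u^2\delta)$. Moreover, $y=o(u)$ uniformly. Hence
$\|y\|^2=\Var x+\delta^2=o(u)\,\delta$, and Taylor's formula gives
$$
 \av{c^p}\le1-\tfrac p2\delta+p^2\|y\|^2
 =1-\tfrac p2\delta\,(1-o(1))\le1\,.
$$
This contradiction completes the proof.
\end{proof}

Some questions remain open. The proof of Theorem~\ref{near} gives no
value of $u_2$, and for intermediate $u$ we have only the lower bound
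$3$ and the upper bounds from the two examples. We have not proved the
conjecture of \cite{DKL} for nonsymmetric loops. Finally, integrating
(\ref{ovalexp}) against $\lambda^p\,\D u$ shows that
Corollary~\ref{double} fails when $p(p+3)>3(p+4)$, that is, for
$p>2\sqrt3$. The numerical experiments in \cite{ACFGH} suggest that
this is the exact threshold for the double integral, but our proof
does not go beyond $p=3$.

\end{document}
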